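# Kähler rigidity of measurable cocycles by a degree count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarti and Savini proved that pairwise inequivalent Zariski dense cocycles into simple Hermitian groups not of tube type have linearly independent bounded Kähler classes. We give a short proof that uses neither the Shilov boundary nor the existence of boundary maps into flag varieties. A finite orbit of an amenable subgroup in the closed domain is enough. The contradiction then comes from one inequality: the reciprocal of the Bergman kernel has degree less than twice the dimension.

## 1. Introduction

Let $\Gamma$ be a countable group with an ergodic measure-preserving action on a standard probability space $X$. All maps are measurable, and identities between them hold almost everywhere.

Let $D$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, and let $G=\operatorname{Isom}(D)^\circ$. This is a centre-free simple Lie group, with the Zariski topology given by its adjoint representation.

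A cocycle $\sigma:\Gamma\times X\to G$ is *Zariski dense* if it is not cohomologous to a cocycle with values in a proper Zariski closed subgroup. The same definition applies to products of such groups. Cocycles $\sigma_1,\sigma_2$ into $G_1,G_2$ are *equivalent* if $s\circ\sigma_1$ is cohomologous to $\sigma_2$ for some Lie group isomorphism $s:G_1\to G_2$.

Put $z_\gamma(x)=\sigma(\gamma^{-1},x)^{-1}0\in D$. The *parametrized Kähler class*
$$\kappa(\sigma)=H^2_b(\sigma)(k_G^b)\in H^2_b(\Gamma;L^\infty(X;\mathbb R))$$
is represented by the cochain sending $(\gamma_0,\gamma_1,\gamma_2)$ to the integral of the Bergman Kähler form over a geodesic triangle with vertices $z_{\gamma_0}(x),z_{\gamma_1}(x),z_{\gamma_2}(x)$.

**Theorem 1.** *Let $D_1,\dots,D_k$ be irreducible bounded symmetric domains, and let $\sigma_i:\Gamma\times X\to G_i=\operatorname{Isom}(D_i)^\circ$ be pairwise inequivalent Zariski dense cocycles. If*
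$$\sum_i m_i\,\kappa(\sigma_i)=0,\qquad m_i\in L^\infty(X;\mathbb Z),$$
*then $m_i=0$ whenever $D_i$ is not of tube type. In particular, if no $D_i$ is of tube type, the classes are linearly independent over $L^\infty(X;\mathbb Z)$.*

**Corollary 2.** *If $D$ is not of tube type and $\sigma$ is Zariski dense, then $\kappa(\sigma)\ne0$. Two such cocycles into $G$ have the same class if and only if they are cohomologous.*

### Conventions

Non-constant coefficients have the same meaning as in [SS1]. Classes are identified with their $\Gamma$-invariant alternating representatives in $L^\infty(B^3\times X)$, where $B$ is a $\Gamma$-boundary, and the $m_i$ act by multiplication.

The other usual normalization of the metric, with minimal holomorphic sectional curvature $-1$, rescales each class by a non-zero rational number. This does not affect the statements.

Zariski density is meant in Zimmer's sense [Z2, §9.2], to which [SS1] refers. Disconnected subgroups must be allowed in the definition, since every subgroup of $\mathrm{PO}(2,1)<\mathrm{PU}(2,1)$ has vanishing Kähler class.

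### Previous work

For representations, the results are due to Burger and Iozzi [BI2] for $\mathrm{SU}(p,q)$ with $p\neq q$, and to Burger, Iozzi and Wienhard [BIW] for all domains not of tube type. Sarti and Savini [SS1, Theorems 1 and 2] proved them for cocycles, with $\Gamma$ finitely generated and no $D_i$ of tube type. The survey [S] uses the same tools, and I know of no other proof for cocycles.

Their proof rests on three bodies of work:

1. The existence of boundary maps into the Furstenberg boundary, and hence into the Shilov boundary, for Zariski dense cocycles. This is proved in [SS2], following Bader and Furman [BF]; see also [SS3].
2. The Burger–Monod resolutions [BM], the Burger–Iozzi pullback theorem [BI1], and the extension of the Kähler cocycle to all triples in the Shilov boundary [BIW].
3. The complex Hermitian triple product and the resulting characterization of tube type [BIW].

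### What is new

The proof below uses none of these three. Its main observation is that one need not locate the image of the boundary map: any equivariant family of finite subsets of $\overline D$ will do, and amenability supplies one. Item 2 is replaced by taking the supremum of a bounded real cocycle. Item 3 is replaced by comparing the extreme exponents of a Laurent polynomial. As by-products, $\Gamma$ need not be finitely generated and tube type factors may be present.

Two ideas are kept from [BI2, BIW]: exponentiating the Kähler cocycle to get an algebraic identity, and passing to the product of the target groups. The use of double ergodicity to kill an antisymmetric function comes from [BM].

## 2. Classical background

### Ergodic theory

Here $G$ may be a finite product of groups as above. The following general facts also underlie the earlier proof.

**(E1)** There is a standard probability space $B$ with a non-singular $\Gamma$-action such that $B\times X$ is amenable and $B\times B\times X$ is ergodic. One can take the Poisson boundary of a symmetric generating measure. The ergodicity is double ergodicity with coefficients in $L^2(X)$ [BM, K].

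**(E2)** Over an amenable ergodic action, every cocycle into $G$ is cohomologous to one with values in an amenable Zariski closed subgroup (Zimmer [Z1], [Z2, §9.2]).

**(E3)** Let $\sigma$ be Zariski dense and let $W$ be a finite-dimensional algebraic representation of $G$. A measurable family of subspaces $W_x\subset W$ with $W_{\gamma x}=\sigma(\gamma,x)W_x$ is almost everywhere equal to a $G$-invariant subspace.

For (E3), recall that orbits in a Grassmannian are locally closed. By ergodicity the family lies in one orbit, so $\sigma$ is cohomologous into a stabilizer [Z2, §§3.1, 5.2]. That stabilizer must be $G$.

### Bounded symmetric domains

Let $D\subset\mathbb C^n$ be irreducible. We use four textbook facts [L, FK, WK].

**(D1)** The group $G$ contains the rotations $z\mapsto tz$, $|t|=1$. It acts continuously on $\overline D$, and each element is holomorphic near $\overline D$. For fixed $z\in\overline D$, the point $gz$ and the complex Jacobian $j(g,z)\neq0$ are real analytic, rational functions of $g$.

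**(D2)** The Bergman kernel is a constant times $1/h(z,w)$, where $h$ is a polynomial in $(z,\bar w)$ with no zeros on $D\times D$. It satisfies
$$h(z,0)=1,\qquad h(w,z)=\overline{h(z,w)},\qquad h(tz,w)=h(z,\bar t w)\quad(t\in\mathbb C),$$
and, on $\overline D\times\overline D$,
$$h(gz,gw)=j(g,z)\,h(z,w)\,\overline{j(g,w)}.\tag{1}$$

**(D3)** The degree $d$ of $h$ in $z$ satisfies $d\le 2n$, with equality exactly when $D$ is of tube type.

Indeed, let $r$ be the rank and $a,b$ the characteristic multiplicities, so that tube type means $b=0$. Then $n=r+\tfrac12ar(r-1)+rb$. The polynomial $h$ is the generic norm, which has degree $r$, raised to the power $2+a(r-1)+b$. Hence $d=2n-rb$.

**(D4)** Every proper parabolic subgroup of $G$ preserves a boundary component $D'\subset\partial D$. This is a translate of a bounded symmetric domain of smaller dimension, possibly a point, in its Harish-Chandra realization. The same holds for reducible $D$.

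The next lemma is essentially due to Moore [M].

**Lemma 3.** *A connected amenable Lie group $A$ acting continuously by automorphisms on a bounded symmetric domain $D$ fixes a point of $\overline D$.*

*Proof.* We use induction on $\dim D$. An amenable group of isometries of a Hadamard manifold fixes a point at infinity or preserves a flat [AB]. If the flat is a point, we are done. If it has positive dimension, each $G$-orbit meets its boundary at infinity in a finite set, so the connected group $A$ fixes that boundary pointwise.

We may therefore assume that $A$ fixes a point at infinity, and so acts through a proper parabolic subgroup. By (D4) and induction, it fixes a point of some $\overline{D'}\subset\overline D$. ∎

### The Kähler cocycle

Let $z,w\in\overline D$. For $|t|<1$ we have $h(t^2z,w)=h(tz,\bar tw)\ne0$. Therefore
$$h(tz,w)=\prod_{l=1}^d(1-\lambda_lt),\qquad |\lambda_l|\le1.$$
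If $h(z,w)\neq0$, every $1-\lambda_l$ has positive real part, and we set
$$\alpha(z,w)=\sum_l\operatorname{Arg}(1-\lambda_l).$$
This is a bounded, continuous, antisymmetric argument of $h$, and $\alpha(z,0)=0$. By (1), it is defined whenever $z$ or $w$ lies in $D=G\cdot0$.

Where all three terms are defined, put
$$\beta(z_0,z_1,z_2)=\alpha(z_0,z_1)+\alpha(z_1,z_2)+\alpha(z_2,z_0).$$
By (1), $\beta$ is $G$-invariant modulo $2\pi$. Since $G$ is connected, it is $G$-invariant. On $D^3$ it equals the Kähler area of a geodesic triangle, up to a non-zero constant independent of $D$ [DT, CØ]. We ignore that constant, so that $\beta(z_{\gamma_0},z_{\gamma_1},z_{\gamma_2})$ represents $\kappa(\sigma)$.

Define a bounded function on $G\times\overline D$ by $\tau(g,z)=\alpha(g^{-1}0,z)$. The identity $\beta(gz,gw,0)=\beta(z,w,g^{-1}0)$ reads
$$\alpha(gz,gw)=\alpha(z,w)+\tau(g,z)-\tau(g,w).\tag{2}$$
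Applying (2) to $g'$ and the pair $((gg')^{-1}0,z)$ gives
$$\tau(g,g'z)+\tau(g',z)-\tau(gg',z)=\beta\big(0,g'^{-1}0,(gg')^{-1}0\big).\tag{3}$$

## 3. Non-vanishing

**Proposition 4.** *Suppose that $\sigma=(\sigma_1,\dots,\sigma_k)$ is Zariski dense in $G=\prod G_i$ and that $D_1$ is not of tube type. Then $\sum m_i\kappa(\sigma_i)\ne0$ for all positive integers $m_i$.*

*Proof.* On $D=\prod D_i$ put
$$h=\prod h_i^{m_i},\qquad j=\prod j_i^{m_i},\qquad \alpha=\sum m_i\alpha_i,\qquad n=\sum m_i\dim_{\mathbb C}D_i.$$
Define $\beta$ and $\tau$ from $\alpha$ as before. Then (1), (2) and (3) hold, and $j(t,z)=t^n$ for a rotation $t$. By (D3),
$$d:=\deg_z h<2n.\tag{4}$$
Suppose for a contradiction that $\sum m_i\kappa(\sigma_i)=0$.

**Step 1. An equivariant family of finite sets.**

Regard $\sigma$ as a cocycle over $B\times X$. By (E1) and (E2), there are an amenable Zariski closed subgroup $H<G$ and a $\sigma$-equivariant map $B\times X\to G/H$. The identity component of $H$ has finite index, and it fixes a point of $\overline D$ by Lemma 3. So $H$ has a finite orbit $F\subset\overline D$.

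Let $\mathcal O=\{gF:g\in G\}\cong G/\operatorname{Stab}(F)$. We obtain a map
$$\phi:B\times X\to\mathcal O,\qquad \phi(\gamma\xi,\gamma x)=\sigma(\gamma,x)\phi(\xi,x).$$

Let $N=|F|$. For $E,E'\in\mathcal O$ put
$$h(E,E')=\prod_{z\in E,\ w\in E'}h(z,w),\qquad j(g,E)=\prod_{z\in E}j(g,z)^N.$$
Define $\tau(g,E)$ by averaging over $E$. When $h(E,E')\neq0$, define $\alpha(E,E')$ by averaging over $E\times E'$. Then (1), (2) and (3) hold with sets in place of points, and $N^2\alpha(E,E')$ is an argument of $h(E,E')$.

**Step 2. Rational identities extend from $\phi$ to $\mathcal O$.**

*Claim. Let $R:\mathcal O^l\to\mathbb C$ lift to a continuous rational function on $G^l$. If $R(\phi(\xi_1,x),\dots,\phi(\xi_l,x))=0$ almost everywhere, then $R=0$.*

This is the usual density argument; compare [SS2, Proposition 4.4]. Let $\Lambda_x\subset G$ be the preimage of the essential image of $\phi(\cdot,x)$. It is closed and non-empty, and $\Lambda_{\gamma x}=\sigma(\gamma,x)\Lambda_x$.

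Let $W$ be the space of polynomial functions on $G$ of degree at most $q$, with $G$ acting by left translation. Let $W_x$ be the subspace vanishing on $\Lambda_x$. This family is measurable, because a dense sequence in $\Lambda_x$ can be chosen measurably in $x$. By (E3), $W_x$ is $G$-invariant, so its elements vanish on $G\Lambda_x=G$.

Since $q$ is arbitrary, $\Lambda_x$ is Zariski dense in $G$ for almost every $x$. Hence $\Lambda_x^l$ is Zariski dense in $G^l$. By Fubini and continuity, the lift of $R$ vanishes on $\Lambda_x^l$ for almost every $x$. The claim follows.

As a first application, the set of $(\xi,\eta,x)$ with $h(\phi(\xi,x),\phi(\eta,x))=0$ is null. It is invariant by (1), so otherwise it would be conull by (E1). The claim would then give $h(tF,F)=0$ for all rotations $t$. But $h(tF,F)$ is a polynomial in $t$ with constant term $1$.

**Step 3. All triple products are real.**

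By assumption, $\beta(z_{\gamma_0},z_{\gamma_1},z_{\gamma_2})$ is the coboundary of a bounded invariant $1$-cochain $\psi$. Put $f(\gamma,x)=\psi(e,\gamma^{-1})(x)$. Evaluating at $(e,\gamma'^{-1},(\gamma\gamma')^{-1})$ gives
$$f(\gamma,\gamma'x)+f(\gamma',x)-f(\gamma\gamma',x)=\beta\big(0,\sigma(\gamma',x)^{-1}0,\sigma(\gamma\gamma',x)^{-1}0\big).$$
Compare this with (3). For $y=(\xi,x)$, the bounded function
$$c(\gamma,y)=\tau(\sigma(\gamma,x),\phi(y))-f(\gamma,x)$$
satisfies $c(\gamma\gamma',y)=c(\gamma,\gamma'y)+c(\gamma',y)$. Put $u(y)=\sup_\gamma c(\gamma,y)$. Taking the supremum over $\gamma$ in this identity gives
$$u(y)=u(\gamma'y)+c(\gamma',y).$$
Together with (2), this shows that
$$\alpha(\phi(\xi,x),\phi(\eta,x))+u(\xi,x)-u(\eta,x)$$
is a $\Gamma$-invariant function on $B\times B\times X$. It is constant by (E1). It changes sign when $\xi$ and $\eta$ are exchanged, so it is zero.

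Summing around a triangle cancels the terms in $u$. Thus
$$h(E_0,E_1)\,h(E_1,E_2)\,h(E_2,E_0)\in\mathbb R\tag{5}$$
for almost all triples $E_i=\phi(\xi_i,x)$. By Step 2, applied to the imaginary part, (5) holds for all $E_0,E_1,E_2\in\mathcal O$.

**Step 4. The degree count.**

Consider the real analytic function
$$p(g)=\frac{h(gF,F)}{j(g,F)}$$
on $G$. On rotations it is the Laurent polynomial $p(t)=t^{-nN^2}h(tF,F)$. Its lowest term is $t^{-nN^2}$. By (4), all its exponents are at most $(d-n)N^2<nN^2$. A Laurent polynomial $\sum p_lt^l$ that is real on the unit circle has $p_{-l}=\overline{p_l}$. Therefore *$p$ is not real-valued*.

On the other hand, (1) gives
$$h(g_0F,g_1F)=j(g_0,F)\,p(g_1^{-1}g_0)\,\overline{j(g_1,F)}.$$
So (5), applied to $(gg'F,\,gF,\,F)$, says that
$$p(g)\,p(g')\,\overline{p(gg')}\in\mathbb R\qquad\text{for all }g,g'\in G.$$
The set $U=\{p\neq0\}$ is open and conull in $G$. On it define $\chi=p/\bar p$. For every $g\in U$ we then have
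$$\chi(g\,\cdot)=\chi(g)\,\chi\qquad\text{in }L^\infty(G).$$
Since $U$ generates $G$, left translations preserve the line $\mathbb C\chi$. Since $G$ is perfect, they act trivially on it. Hence $\chi(g)=1$ for all $g\in U$, so *$p$ is real-valued*. This is a contradiction. ∎

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Suppose that $\sum m_i\kappa(\sigma_i)=0$, where $m_1\neq0$ and $D_1$ is not of tube type.

*Reduction to positive constants.* Let $c_i\in L^\infty(B^3\times X)$ be the invariant representatives of the classes. On some set of positive measure, $(m_i(x))_i$ equals a fixed vector $(m_i^0)_i\in\mathbb Z^k$ with $m_1^0\ne0$. The set of $x$ for which $\sum m_i^0c_i(\cdot,x)=0$ is invariant and has positive measure, so it is conull. We may thus assume that the $m_i$ are constant.

Discard the indices with $m_i=0$. If $m_i<0$, reverse the complex structure of $D_i$, which changes the sign of $\kappa(\sigma_i)$. Now all $m_i$ are positive. By Proposition 4, it suffices to show that $\sigma=(\sigma_i)_i$ is Zariski dense.

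*Goursat's argument.* Suppose that a cocycle cohomologous to $\sigma$ takes values in a Zariski closed subgroup $L<\prod G_i$. Each projection $\pi_i:L\to G_i$ has Zariski dense image. The image of a real algebraic group has finite index in its Zariski closure, so $\pi_i$ is onto. As $G_i$ is simple as an abstract group, $N_i=\ker\pi_i$ is a maximal normal subgroup of $L$.

If $N_i=N_l$ with $i\neq l$, then $\pi_l=s\circ\pi_i$ for a Lie group isomorphism $s$. This would make $\sigma_i$ and $\sigma_l$ equivalent. So the $N_i$ are distinct, and $\pi_i(N_l)=G_i$ for $l\ne i$.

If two normal subgroups $M,M'$ of $L$ map onto the perfect group $G_i$, then so does $M\cap M'\supset[M,M']$. Hence $\bigcap_{l\neq i}N_l$ maps onto $G_i$, which means that $L$ contains the factor $G_i$. This holds for each $i$, so $L=\prod G_i$. ∎

*Proof of Corollary 2.* Non-vanishing is the case $k=1$ of Theorem 1.

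By the invariance of $\beta$, passing to a cohomologous cocycle amounts to replacing $(z_\gamma)$ by another equivariant family $(z'_\gamma)$ in $D$. The two representatives differ by the coboundary of the bounded invariant cochain
$$\beta(z_{\gamma_0},z_{\gamma_1},z'_{\gamma_1})-\beta(z_{\gamma_0},z'_{\gamma_0},z'_{\gamma_1}).$$
So cohomologous cocycles have the same class.

Conversely, suppose that $\kappa(\sigma)=\kappa(\sigma')$. We conclude as in [BIW, SS1]. By Theorem 1, $\sigma'$ is cohomologous to $s\circ\sigma$ for an automorphism $s$ of $G$. This automorphism is conjugation by a holomorphic or antiholomorphic isometry of $D$, which we may assume fixes $0$.

In the antiholomorphic case $\kappa(\sigma')=-\kappa(\sigma)$, contradicting non-vanishing. In the holomorphic case $s$ is inner, because $\operatorname{Aut}(D)$ is connected when $D$ is irreducible and not of tube type. Indeed, its components correspond to the symmetries of the Dynkin diagram that fix the non-compact simple root. Only the identity does so for $\mathfrak{su}(p,q)$ with $p\ne q$, for $\mathfrak{so}^*(4m+2)$, and for $\mathfrak e_{6(-14)}$. Hence $\sigma'$ is cohomologous to $\sigma$. ∎
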